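\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Lb}{\Lambda}
\newcommand{\g}{\gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\A}{\mathbb A}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Hermite's inequality in dimensions 7 and 8}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Euclidean lattices, bases, perfect forms, root systems}

\begin{abstract}
We determine in dimensions $7$ and $8$ the best constant in Hermite's
inequality, which bounds the product of the norms of a suitable basis
of a lattice in terms of its determinant. The constants are $64$
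and~$256$, and they are attained only on the similarity classes of the
root lattices $\E_7$ and~$\E_8$.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Lb$ be a lattice of full rank in an $n$-dimensional Euclidean
space~$E$. We write $N(x)=x\cdot x$ for the \emph{norm} of a vector,
$\min\Lb$ for the least norm of a non-zero vector of $\Lb$, and
$\det(\Lb)$ for the square of the covolume of~$\Lb$. As usual
$\g(\Lb)=\min\Lb/\det(\Lb)^{1/n}$, and the Hermite constant $\g_n$ is
the largest value of $\g(\Lb)$. Set
$$H(\Lb)=\min\frac{N(b_1)\cdots N(b_n)}{\det(\Lb)}
\qquad\text{and}\qquad H_n=\sup_\Lb H(\Lb),$$
where $(b_1,\dots,b_n)$ runs through the bases of~$\Lb$. Denote by
$M(\Lb)$ the same minimum, taken over all systems of $n$ independent
vectors of~$\Lb$.

Hermite proved that $H_n\le(4/3)^{n(n-1)/2}$, and Minkowski that
$M(\Lb)\le\g_n^n$; see \cite{M1}, Chapter~2. The second inequality is
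optimal. The problem we consider is to make the first one optimal,
that is, to find~$H_n$.

Clearly $H_n\ge\g_n^n$. Equality holds for $n=2$ (Lagrange), $n=3$
(Gauss), $n=4$ (Mahler, \cite{Mah}) and $n=5$ (van der Waerden,
\cite{vdW2}). The sharp bound in dimension~$6$ is the subject of the
recent preprint~\cite{Six}. The difficulty is that from dimension $5$
onwards $H(\Lb)$ may exceed $M(\Lb)$. Improving on \cite{vdW1},
Martinet measured this loss exactly up to dimension~$8$.

\begin{theorem}[Martinet, \cite{M2}, Theorem 1.3]\label{thMar}
If $4\le n\le 8$, every $n$-dimensional lattice satisfies
$H(\Lb)\le\frac n4\,M(\Lb)$.
\end{theorem}

Since $\g_7^7=64$ and $\g_8^8=256$ (Blichfeldt, \cite{Bl}), this gives
$$64\le H_7\le 112\qquad\text{and}\qquad 256\le H_8\le 512.$$
To our knowledge these were the best estimates available. The factor
$\frac n4$ in Theorem~\ref{thMar} cannot be lowered, as centred cubic
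lattices show. We shall nevertheless remove it from the bounds
for~$H_n$.

\begin{theorem}\label{thmain}
We have $H_7=64$ and $H_8=256$. More precisely, if $\Lb$ has dimension
$n=7$ or $8$, then $H(\Lb)\le\g_n^n$, with equality if and only if
$\Lb$ is similar to~$\E_n$.
\end{theorem}

Thus a lattice of covolume $1$ in dimension $7$ (resp.~$8$) has a basis
whose lengths have product at most $8$ (resp.~$16$).

\medskip

The proof runs as follows. We first deform $N$ into a quadratic form
$q$ having $n$ independent minimal vectors $e_1,\dots,e_n$. If $q$ is
not dense, Theorem~\ref{thMar} suffices. If it is dense, we find a form
$p$ which makes $\Lb$ a copy of $\E_n$, for which the $e_i$ are roots,
and such that the trace of $q-p$ is controlled by the determinant
of~$q$. We then enlarge the sublattice generated by the $e_i$ to the
whole of $\Lb$, one dimension at a time, replacing $e_i$ when necessary
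by another root. By averaging $q-p$ over the possible replacements, we
show that they cost less than what $q$ loses in density with respect
to~$\E_n$.

The study of a lattice through a sublattice generated by minimal
vectors, by means of identities between norms, is Watson's
(\cite{Wa}), and was applied to bases in \cite{M2}. The comparison of a
trace with a mean value on minimal vectors goes back to Voronoi's
theory of eutaxy.

Our own calculations can be checked by hand. However we use one
consequence (Theorem~\ref{thgap}) of the classification of perfect
lattices in dimensions $7$ and~$8$, which was carried out on computers.

Section~\ref{secback} collects the known results we need. The forms $q$
and $p$ are constructed in Section~\ref{secred}, and the cost of one
replacement is estimated in Section~\ref{secroots}. These estimates are
combined in Section~\ref{secproof}, where Theorem~\ref{thmain} is
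proved.

\section{Preliminaries}\label{secback}

We keep the group $\Lb$ fixed and let the quadratic form vary. For a
positive definite form $f$ on $E$, the minimum, the minimal vectors,
the determinant $\det f$ and the invariant $\g(f)$ are those of $\Lb$
equipped with~$f$. For any quadratic form $g$, we denote by $\Tr_f(g)$
the trace of the matrix of $g$ in an $f$-orthonormal basis.

\subsection{Perfect forms}
A positive definite form is \emph{perfect} if no non-zero quadratic
form vanishes on all its minimal vectors. Up to similarity there are
$33$ perfect lattices in dimension~$7$ (Jaquet-Chiffelle, \cite{J};
they are tabulated in \cite{CS}), and $10916$ in dimension~$8$ (Dutour
Sikiri\'c, Sch\"urmann and Vallentin, \cite{DSV}). After $\E_n$, the
densest ones are $\E_7^*$, with $\g^7=3^7/2^6=34.17\ldots$, and the
Barnes lattice $\A_8^2$, with $\g^8=2^{10}/9=113.77\ldots$ We only use
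the following weaker statement.

\begin{theorem}[\cite{J}, \cite{DSV}]\label{thgap}
Let $n=7$ or $8$. A perfect $n$-dimensional lattice $L$ such that
$\g(L)^n\ge\frac4n\,\g_n^n$, that is, $\g(L)^7\ge\frac{256}7$ or
$\g(L)^8\ge128$, is similar to~$\E_n$.
\end{theorem}

\subsection{An identity of Watson}

\begin{lemma}[Watson, \cite{Wa}; see \cite{M2}, Proposition 2.1]
\label{lemWat}
Let $s=\frac1d\sum a_ie_i$ with $\sum a_i=2d$. Then for every quadratic
form $X$ we have
$$\sum a_i\,X(s-e_i)=\sum a_i\,X(e_i).$$
\end{lemma}

\begin{proof}
If $B$ is the bilinear form with $B(x,x)=X(x)$, the difference of the
two sides is $2d\,X(s)-2B(s,ds)=0$.
\end{proof}

\subsection{Mean values on root systems}\label{subsecmean}
For root systems we refer to \cite{Bo}, Chapter~VI and Plates. All our
root systems are simply laced, and are scaled so that \emph{roots have
norm~$1$}. We denote here the Euclidean form by $p$, and fix another
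quadratic form~$X$. For a root system $C$, let $T(C)$ be the trace with
respect to $p$ of the restriction of $X$ to the span of~$C$.

\begin{lemma}\label{lemmean}
Let $K$ be a root system with irreducible components $K_c$. Let
$v=v_0+\sum_c v_c$, where $v_c$ is in the span of $K_c$ and $v_0$ is
orthogonal to~$K$. The mean value of $X$ on the orbit of $v$ under the
Weyl group of $K$ is
$$X(v_0)+\sum_c\frac{p(v_c)}{\rk K_c}\,T(K_c).$$
In particular the mean value of $X$ on an irreducible root system $C$
is $T(C)/\rk C$.
\end{lemma}

\begin{proof}
Let $w$ be a uniformly distributed element of the Weyl group. The
vectors $wv_c$ are independent and have mean zero, so that the cross
terms disappear. The matrix of second moments of $wv_c$ is symmetric
and commutes with an irreducible group. It is therefore scalar on the
span of $K_c$, and its trace is $p(v_c)$.
\end{proof}

\section{Reduction to root lattices}\label{secred}

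\subsection{A well-rounded form}
The deformation below is the well-rounded retraction of Ash
(\cite{Ash}).

\begin{lemma}\label{lemwr}
There exist a positive definite form $q$ of minimum~$1$, independent
minimal vectors $e_1,\dots,e_n$ of $q$, and real numbers
$0<t_1\le\dots\le t_n$ such that
$$N(z_1v_1+\dots+z_nv_n)=t_1z_1^2+\dots+t_nz_n^2,$$
where $(v_i)$ is the Gram--Schmidt orthonormalization of $(e_i)$ with
respect to~$q$.
\end{lemma}

\begin{proof}
Start with $q=N/\min\Lb$. Suppose that the minimal vectors of $q$ span
a proper subspace~$V$. Leave $q$ unchanged on $V$ and multiply it on
$V^\perp$ by a factor $s\le1$, keeping these two spaces orthogonal.
Since $\g_n$ is finite, there is a least $s>0$ for which the minimum is
still~$1$, and for this $s$ there is a minimal vector outside~$V$.

After finitely many such operations we obtain a decomposition
$E=U_1\oplus\dots\oplus U_k$, orthogonal for both $N$ and~$q$. On $U_j$
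the ratio $N/q$ is a constant, which increases with~$j$, and each
$U_1\oplus\dots\oplus U_j$ is spanned by minimal vectors of~$q$. It
remains to choose the $e_i$ so that each of these partial sums is
spanned by the first few of them.
\end{proof}

From now on we fix such data, denote by $V_i$ the span of
$e_1,\dots,e_i$, and set
$$\Delta=\g_n^n\det q\ \ge1.$$
We have $\det(\Lb)=t_1\cdots t_n\det q$, and $N(x)\le t_i\,q(x)$ for
$x\in V_i$. Applying this to the $e_i$ we obtain
\begin{equation}\label{eqM}
M(\Lb)\le\frac{\g_n^n}\Delta .
\end{equation}
Similarly, if $(b_i)$ is a basis of $\Lb$ with $b_i\in V_i$ for
all~$i$, then
\begin{equation}\label{eqH}
H(\Lb)\le\frac{N(b_1)\cdots N(b_n)}{\det(\Lb)}
\le\g_n^n\,\frac{q(b_1)\cdots q(b_n)}\Delta .
\end{equation}

\subsection{A perfect form}

\begin{lemma}\label{lemperf}
There exists a perfect form $p$ of minimum~$1$ such that $p(e_i)=1$ for
all $i$ and $\Tr_q(p)\le n$. It satisfies $\det p\le\det q$, with
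equality only if $p=q$.
\end{lemma}

\begin{proof}
Let $F$ be the set of quadratic forms $f$ such that $f(x)\ge1$ for all
non-zero $x\in\Lb$ and $f(e_i)=1$ for all~$i$. (This is a face of the
Ryshkov polyhedron.) It is closed and convex, and contains~$q$. Its
elements are positive semi-definite and have diagonal entries $1$ in
the basis $(e_i)$, so that $F$ is compact. They are even positive
definite, since $\det(f+\eta q)\ge\g_n^{-n}$ for every $\eta>0$.

The linear function $\Tr_q$ attains its minimum on $F$ at an extreme
point~$p$, and $\Tr_q(p)\le\Tr_q(q)=n$. If a non-zero form $g$ vanished
on the minimal vectors of $p$, then $p\pm\eta g$ would belong to $F$
for small~$\eta$. Hence $p$ is perfect. The last assertion is the
inequality between the arithmetic and geometric means of the
eigenvalues of $p$ with respect to~$q$.
\end{proof}

\subsection{A bound for the trace}
Lemma~\ref{lemperf} controls $\Tr_q(p)$, whereas we shall need
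$\Tr_p(q)$.

\begin{lemma}\label{lemtrace}
Let $y_1,\dots,y_n$ be positive numbers with $\sum 1/y_i\le n$, whose
product $P$ is at most~$2$. Then $\sum(y_i-1)\le\frac{18}7\,(P-1)$.
\end{lemma}

\begin{proof}
Set $\varphi(y)=\log y+\frac1y-1$. This function is non-negative, and
is increasing for $y\ge1$. With $\delta=n-\sum1/y_i\ge0$, we have
$$\delta+\sum\varphi(y_i)=\log P\le\log2<\varphi(5),$$
so that all $y_i$ are smaller than~$5$.

Let $0<y<5$ and $s=\frac1y-1>-\frac45$. The function
$$\frac{e^s-1-s}{s^2}=\int_0^1(1-u)\,e^{su}\,du$$
is increasing, and exceeds $\frac7{18}$ at $s=-\frac45$ because
$e^{-4/5}>0.449$. Hence
$$y+\frac1y-2=ys^2\le\frac{18}7\,y\,(e^s-1-s)
=\frac{18}7\,\big(e^{\varphi(y)}-1\big).$$
We now sum over the $y_i$. Since $\delta\le e^\delta-1$, and since
$e^z-1$ is superadditive for $z\ge0$, we obtain
$$\sum(y_i-1)\le\delta+\frac{18}7\sum\big(e^{\varphi(y_i)}-1\big)
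\le\frac{18}7\,(P-1).\qedhere$$
\end{proof}

\begin{prop}\label{propred}
Assume that $n=7$ or $8$ and that $\Delta\le\frac n4$. Then $(\Lb,p)$
is similar to $\E_n$, and
$$\Tr_p(q-p)\le\tfrac{18}7\,(\Delta-1).$$
\end{prop}

\begin{proof}
We have $\g(p)^n=1/\det p\ge1/\det q\ge\frac4n\g_n^n$, so that
Theorem~\ref{thgap} applies. Thus $\det p=\g_n^{-n}$, and the
eigenvalues $y_i$ of $q$ with respect to $p$ have product
$\Delta\le2$. Since $\sum1/y_i=\Tr_q(p)\le n$, we may apply
Lemma~\ref{lemtrace}.
\end{proof}

\section{Bases of roots}\label{secroots}

From here to the end of Subsection~\ref{subsecthree} we assume the
hypotheses of Proposition~\ref{propred}, and orthogonality refers
to~$p$. The minimal vectors of $p$ form a root system $R$ of type
$\E_n$, which generates $\Lb$ and contains the~$e_i$. We use the
notation of Subsection~\ref{subsecmean} with $X=q-p$, and set
$T=T(R)=\Tr_p(X)$. All that we use about $X$ is that
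$$X(r)\ge0\ \text{ for all } r\in R,\qquad X(e_1)=\dots=X(e_n)=0.$$
By Lemma~\ref{lemmean} we have $T(C)\ge0$ for every subsystem $C$
of~$R$.

\subsection{Critical steps}
Call a root positive if its last non-zero component on $(e_i)$ is
positive. If a sum of positive roots lies in $V_i$, so do all its
terms. Since $V_i$ is spanned by roots, it is then spanned by the
simple roots it contains. We may thus number the simple roots so that
$\alpha_1,\dots,\alpha_i$ span $V_i$ for each~$i$. They form a base of
the root system $R_i=R\cap V_i$.

\begin{defi}
The \emph{level at step $i$} of a vector of $V_i$ is its component
on~$\alpha_i$. We choose $b_i$ among the roots of $R_i$ of level~$1$ so
as to minimize $X$, and set $\ep_i=X(b_i)\ge0$. Step $i$ is
\emph{critical} if $\ep_i>0$.

We denote by $C_i$ the irreducible component of $R_i$ which contains
$\alpha_i$, and set $K_i=C_i\cap V_{i-1}$. The diagram of $K_i$ is
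obtained from that of $C_i$ by deleting~$\alpha_i$.
\end{defi}

The matrix of $(b_i)$ on $(\alpha_i)$ is unitriangular. Hence $(b_i)$
is a basis of $\Lb$, with $b_i\in V_i$ and $q(b_i)=1+\ep_i$.

\begin{lemma}\label{lemcrit}
\begin{enumerate}
\item Every component of $K_i$ of type $\A_1$ is of the form
$\{\pm e_j\}$, so that $X$ vanishes on it.
\item If step $i$ is critical, then $e_i$ is a root of $C_i$ of level
at least~$2$. In particular $C_i$ is of type $\D$ or~$\E$.
\end{enumerate}
\end{lemma}

\begin{proof}
A component of $K_i$ is a component of $R_{i-1}$. It contains one of
the roots $e_1,\dots,e_{i-1}$, since these span $V_{i-1}$. This
proves~(1).

The root $e_i$ has positive level, hence lies in $C_i$, and this level
is not~$1$ because $X(e_i)=0<\ep_i$. Finally, in type $\A$ the
components of a root on a base are at most~$1$.
\end{proof}

\subsection{Type $\D$}\label{subsecD}
Let step $i$ be critical, with $C_i$ of type~$\D_k$. In a suitable
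orthonormal system $u_1,\dots,u_k$, the roots of $C_i$ are the
$(\pm u_a\pm u_b)/\sqrt2$. Since some root has level~$2$, there is a
partition $\{1,\dots,k\}=I\cup J$ with $|I|,|J|\ge2$ such that
$u_a/\sqrt2$ has level $1$ for $a\in I$ and level $0$ for $a\in J$. The
type of $K_i$ is $\A_{|I|-1}+\D_{|J|}$, where $\D_2=\A_1+\A_1$ and
$\D_3=\A_3$.

Set $x_a=X(u_a)$. The values of $X$ on the two roots
$(u_a\pm u_b)/\sqrt2$ add up to $x_a+x_b$. Therefore
\begin{equation}\label{eqD}
x_a+x_b\ge0\quad(a\ne b),\qquad
x_a+x_b\ge2\ep_i\quad(a\in I,\ b\in J).
\end{equation}

\begin{lemma}\label{lemD}
With the hypotheses above:
\begin{enumerate}
\item If $I$ or $J$ is a pair $\{a,a'\}$, then $x_a+x_{a'}=0$.
\item We have $k\ge5$ and $\ep_i\le T/6$. If $k=5$ we also have
$\ep_i\le T(C_i)/6$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $J=\{a,a'\}$, both roots $(u_a\pm u_{a'})/\sqrt2$ span
components of $K_i$ of type~$\A_1$. If $I=\{a,a'\}$, this is true of
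one of them, and the other is the only root of level~$2$, hence
is~$e_i$. In both cases $X$ vanishes on the two roots.

(2) If $k=4$, then (1) and \eqref{eqD} give
$4\ep_i\le x_1+\dots+x_4=0$. Hence $k\ge5$.

The two subdiagrams of type $\D_5$ of $\E_n$ define subsystems which
are conjugate under the Weyl group of~$\E_6$. Thus $C_i$ lies in a
subsystem of $R$ of type $\D_8$ if $n=8$, and of type $\D_6+\A_1$ if
$n=7$. We extend the $u_a$ accordingly to $u_1,\dots,u_\ell$, with
$\ell=8$ or~$6$. The first inequality of \eqref{eqD} holds for all
distinct $a,b\le\ell$, and $x_1+\dots+x_\ell\le T$.

Suppose that one of $I,J$ is a pair $\{a,a'\}$. Adding the inequalities
\eqref{eqD} for $a$ and $a'$, we see that $x_b\ge0$ for all
$b\notin\{a,a'\}$, and that $x_b\ge2\ep_i$ for the $k-2\ge3$ elements
of the other set. Hence $6\ep_i\le T(C_i)\le T$.

Otherwise we can choose three disjoint pairs $(a,b)\in I\times J$,
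which contribute at least $6\ep_i$ to $x_1+\dots+x_\ell$. There remain
$0$ or $2$ subscripts, whose contribution is non-negative.
\end{proof}

\subsection{Type $\E$}
Let step $i$ be critical, with $C=C_i$ of type~$\E$. Write $K=K_i$, and
let $T_c\ge0$ be the traces of $X$ on the components $K^{(c)}$ of~$K$.
Let $\nu$ be a unit vector in the span of $C$ orthogonal to $K$, and
set $x=X(\nu)$. Thus $T(C)=x+\sum T_c$.

The projection of $-\alpha_i$ on the span of $K^{(c)}$ is the
fundamental weight $\omega_c$ attached to the node adjacent
to~$\alpha_i$. Set
$$\theta_c=\frac{p(\omega_c)}{\rk K^{(c)}}\qquad\text{and}\qquad
\rho=1-\sum_cp(\omega_c).$$
We have $\theta_c=\frac{j(k+1-j)}{2k(k+1)}$ for the $j$-th weight of
$\A_k$, and $\theta_c=\frac18$, $\frac19$, $\frac3{28}$ for a spin
weight of $\D_k$ and for a minuscule weight of $\E_6$, $\E_7$,
respectively. The orbit of $\alpha_i$ under the Weyl group of $K$
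consists of roots of level~$1$. Hence Lemma~\ref{lemmean} gives
\begin{equation}\label{eqlevel1}
\ep_i\le\rho\,x+\sum_c\theta_cT_c .
\end{equation}
By Lemma~\ref{lemcrit}, components of type $\A_1$ contribute nothing.

The number $x$ may be negative. To control it we use the highest root
$\tilde\alpha$ of $C$, whose level we denote by $m\ge2$. It is
orthogonal to all simple roots of $C$ but one, so that it has a
non-zero projection on at most one component $K^{(*)}$ of~$K$. We
define two numbers $S\ge0$ and $\sigma$ according to three cases.

\smallskip\noindent$\bullet$
\emph{$\tilde\alpha$ is orthogonal to $K$.} Then $m=2$ and
$\tilde\alpha=\pm\nu$ is the only root of level~$2$. Hence it equals
$e_i$, and $x=0$. We set $S=\sigma=0$.

\smallskip\noindent$\bullet$
\emph{$K^{(*)}$ is of type $\A_1$.} The mean value of $X$ on the orbit
of $\tilde\alpha$ is then $m^2\rho\,x$, so that $x\ge0$. We set $S=x$
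and $\sigma=\rho$.

\smallskip\noindent$\bullet$
\emph{$K^{(*)}$ has rank at least $2$.} The same mean value is now
$m^2\rho\,(x+\mu T_*)$, where
$$\mu=\frac{1-m^2\rho}{m^2\rho\,\rk K^{(*)}},$$
so that $x+\mu T_*\ge0$. In all cases $\mu<1$; see
Table~\ref{tabE}. We set
$$S=x+T_*=(x+\mu T_*)+(1-\mu)T_*,\qquad
\sigma=\max\Big(\rho,\ \frac{\theta_*-\rho\mu}{1-\mu}\Big).$$
Then
$\rho x+\theta_*T_*=\rho(x+\mu T_*)+(\theta_*-\rho\mu)T_*\le\sigma S$.

\smallskip

In the three cases, \eqref{eqlevel1} yields
\begin{equation}\label{eqE}
\ep_i\le\sigma S+\sum_{c\ne*}\theta_cT_c,\qquad
T(C)=S+\sum_{c\ne*}T_c,
\end{equation}
where all terms are non-negative. Hence $\ep_i\le\kappa\,T(C)$, where
$\kappa$ is the largest of $\sigma$ and the $\theta_c$ with $c\ne*$ and
$\rk K^{(c)}\ge2$. Table~\ref{tabE} lists these numbers for all nodes
with $m\ge2$, up to the symmetry of~$\E_6$. The component $K^{(*)}$ is
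underlined, and the column $\theta_c$ concerns the other components of
rank at least~$2$.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.2}
\small
$$\begin{array}{|c|l|c|c|c|c|c|c|c|}
\hline
C&K&m&\rho&\theta_c&\theta_*&\mu&\sigma&\kappa\\
\hline
\E_6&\A_5&2&1/4&3/20&&&0&3/20\\
&\A_1+\underline{\A_4}&2&3/20&&3/20&1/6&3/20&3/20\\
&\A_2+\A_2+\underline{\A_1}&3&1/12&1/6&&&1/12&1/6\\
\hline
\E_7&\D_6&2&1/4&1/8&&&0&1/8\\
&\underline{\A_6}&2&1/7&&1/7&1/8&1/7&1/7\\
&\A_5+\underline{\A_1}&3&1/12&2/15&&&1/12&2/15\\
&\A_1+\A_3+\underline{\A_2}&4&1/24&1/8&1/6&1/4&5/24&5/24\\
&\A_2+\underline{\A_4}&3&1/15&1/6&3/20&1/6&1/6&1/6\\
&\A_1+\underline{\D_5}&2&1/8&&1/8&1/5&1/8&1/8\\
\hline
\E_8&\underline{\D_7}&2&1/8&&1/8&1/7&1/8&1/8\\
&\underline{\A_7}&3&1/16&&15/112&1/9&1/7&1/7\\
&\A_1+\underline{\A_6}&4&1/28&&5/42&1/8&11/84&11/84\\
&\A_1+\A_2+\underline{\A_4}&6&1/60&1/6&1/10&1/6&7/60&1/6\\
&\A_4+\underline{\A_3}&5&1/40&3/20&1/8&1/5&3/20&3/20\\
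&\D_5+\underline{\A_2}&4&1/24&1/8&1/6&1/4&5/24&5/24\\
&\E_6+\underline{\A_1}&3&1/12&1/9&&&1/12&1/9\\
&\E_7&2&1/4&3/28&&&0&3/28\\
\hline
\end{array}$$
\caption{Critical steps of type $\E$}\label{tabE}
\end{table}

\begin{lemma}\label{lemE}
Let step $i$ be critical, with $C_i$ of type~$\E$. If $n=7$ and $C_i$
is of type $\E_6$, then $\ep_i\le T/4$. In all other cases
$\ep_i\le\kappa\,T\le\frac5{24}\,T$.
\end{lemma}

\begin{proof}
In the first case, the sum of $X$ over the $72$ roots of $C_i$ is at
most its sum over the $126$ roots of~$R$. By Lemma~\ref{lemmean} this
reads $12\,T(C_i)\le18\,T$, and $\kappa\le\frac16$.

In the other cases the orthogonal complement of $C_i$ is zero or is
spanned by a subsystem of type $\A_1$ or~$\A_2$. The trace of $X$ on it
is non-negative, whence $T(C_i)\le T$.
\end{proof}

\section{Dimensions 7 and 8}\label{secproof}

By Lemmas~\ref{lemD} and~\ref{lemE} we have $\ep_i\le T/4$ for
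every~$i$. We now examine how several critical steps can occur
together.

\subsection{Two critical steps}

\begin{lemma}\label{lemtwo}
Let $i<j$ be critical steps. Then $(C_j,K_j)$ has one of the six types
\begin{gather*}
(\E_7,\D_6),\quad(\E_7,\A_1+\D_5),\quad(\E_8,\D_7),\\
(\E_8,\E_6+\A_1),\quad(\E_8,\D_5+\A_2),\quad(\E_8,\E_7),
\end{gather*}
and $\ep_i+\ep_j\le\frac8{25}\,T$.
\end{lemma}

\begin{proof}
The diagrams of $C_i$ and $C_j$ both contain the branch node of~$\E_n$.
Hence $C_i$ lies in a component of $K_j$, which is therefore of type
$\E$ or $\D_k$ with $k\ge5$. By Subsection~\ref{subsecD} and
Table~\ref{tabE}, this leaves the six types above and
$(\D_7,\A_1+\D_5)$.

In this last case $C_i$ is the component $\D_5$ of~$K_j$. Use the
notation $I,J$ for step~$j$. By Lemma~\ref{lemD}\,(1) applied to
step~$j$, we have $I=\{a,a'\}$ with $x_a+x_{a'}=0$. By the same lemma
applied to step~$i$, the set $J$ contains a pair $\{b,b'\}$ with
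$x_b+x_{b'}=0$. Then \eqref{eqD} gives $4\ep_j\le0$, a contradiction.

For the first four types of the list, $C_i$ is of type $\D$, or of type
$\E_6$ with $n=8$. Hence $\ep_i+\ep_j\le\frac16T+\frac18T=\frac7{24}T$.

For the fifth type, $C_i$ is the component $\D_5$ of~$K_j$. By
Lemma~\ref{lemD} and by \eqref{eqE} for step~$j$, we have $T=T(C_i)+S$
and
$$\ep_i+\ep_j\le\tfrac16\,T(C_i)+\tfrac18\,T(C_i)+\tfrac5{24}\,S
\le\tfrac7{24}\,T.$$

For the sixth type,
$\ep_i+\ep_j\le\frac5{24}T+\frac3{28}T=\frac{53}{168}T$. Finally,
$\frac7{24}<\frac{53}{168}<\frac8{25}$.
\end{proof}

\subsection{Three critical steps}\label{subsecthree}

\begin{lemma}\label{lemthree}
There are at most two critical steps.
\end{lemma}

\begin{proof}
Suppose that $i<j<l$ are critical. By Lemma~\ref{lemtwo}, $C_j$ is of
type $\E_7$ and $C_l$ of type~$\E_8$, so that $j=7$ and $l=n=8$. Since
$K_8$ is of type $\E_7$, the root $e_8$ is orthogonal to $V_7$ and has
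level~$2$.

There is a root $f\in R_7$ orthogonal to $C_i$ with $X(f)=0$. Indeed,
if $K_7$ is of type $\D_6$ we take $f=e_7$, which then has level $2$ at
step~$7$, and if it is of type $\A_1+\D_5$ we take $f$ in the
component~$\A_1$.

The Weyl group of $\E_8$ is transitive on ordered pairs of orthogonal
roots. Hence there is an orthonormal basis $(u_1,\dots,u_8)$ such that
$$f=\frac{u_8-u_7}{\sqrt2},\qquad e_8=\frac{u_8+u_7}{\sqrt2},$$
and such that $R$ consists of the vectors $(\pm u_a\pm u_b)/\sqrt2$ and
of the vectors $(\pm u_1\pm\dots\pm u_8)/\sqrt8$ in which the number of
minus signs has a given parity. The system $C_i$ is the system $\D_6$
on $u_1,\dots,u_6$, or the system $\D_5$ on five of these vectors.

Write again $x_a=X(u_a)$. We have $x_7+x_8=X(f)+X(e_8)=0$. For $a\le6$,
the four roots $(u_7\pm u_a)/\sqrt2$, $(u_8\pm u_a)/\sqrt2$ have
level~$1$ at step~$8$. Summing $X$ over them, we obtain
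\begin{equation}\label{eqpos}
x_a\ge2\ep_8>0\qquad(1\le a\le6).
\end{equation}
By Lemma~\ref{lemD}\,(1), neither of the sets $I,J$ of step $i$ is then
a pair. Therefore $C_i$ is of type $\D_6$ and $|I|=|J|=3$. In
particular $i=6$ and $f=e_7$.

The roots $e_1,\dots,e_6$ have level $0$ or $2$ at step~$6$, so that
each of them is supported on $I$ or on~$J$. As they are independent,
there are three of each kind. No two of them have the same support
$\{a,b\}$, for this would give $x_a+x_b=0$, contrary to~\eqref{eqpos}.
Thus there is one of them on each pair contained in $I$ or in~$J$.
Using once more their independence, we may change the signs of some
$u_a$ and some $e_a$ ($a\le6$) so that they become the six vectors
$(u_a+u_b)/\sqrt2$ with $\{a,b\}\subset I$ or $\{a,b\}\subset J$. Then
$$s:=\frac{e_1+\dots+e_6+2e_7}4
=\frac{u_1+\dots+u_6-u_7+u_8}{\sqrt8}.$$
Negating the three $u_a$ with $a\in I$, together with the three roots
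supported on $I$, changes three signs in~$s$. We may thus assume that
$s$ is a root.

The scalar product of $s$ with each of $e_1,\dots,e_7$ is $\frac12$, so
that $s-e_1,\dots,s-e_7$ are roots, on which $X$ is non-negative. By
Lemma~\ref{lemWat} we have
$$X(s-e_1)+\dots+X(s-e_6)+2X(s-e_7)=0,$$
whence $X(s-e_1)=0$. But $s-e_1$ lies in $V_7$ and has level $1$ at
step~$7$. This contradicts $\ep_7>0$.
\end{proof}

At most two of the $\ep_i$ are thus non-zero, and their sum is at most
$\frac8{25}T$. We have proved:

\begin{prop}\label{propbasis}
Under the hypotheses of Proposition~\ref{propred}, $\Lb$ has a basis
$(b_1,\dots,b_n)$ such that $b_i\in V_i$ for all $i$ and
$$q(b_1)\cdots q(b_n)\le\Big(1+\frac4{25}\,\Tr_p(q-p)\Big)^2.$$
\end{prop}

\subsection{Proof of Theorem~\ref{thmain}}
Let $\Lb$ have dimension $n=7$ or $8$, and let $q$ and $\Delta$ be as
in Section~\ref{secred}. If $\Delta>\frac n4$, then
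Theorem~\ref{thMar} and \eqref{eqM} give
$$H(\Lb)\le\frac n4\cdot\frac{\g_n^n}\Delta<\g_n^n.$$

Assume now that $\Delta\le\frac n4$, and write $\Delta=1+u$ with
$0\le u\le1$. By Propositions~\ref{propred} and~\ref{propbasis}, and by
convexity,
$$q(b_1)\cdots q(b_n)\le\Big(1+\frac{72}{175}\,u\Big)^2
\le1+\Big(\frac{247^2}{175^2}-1\Big)u=1+\frac{30384}{30625}\,u.$$
This is at most $\Delta$, and is strictly smaller if $u>0$. By
\eqref{eqH} we obtain $H(\Lb)\le\g_n^n$.

Suppose that equality holds. Then $\Delta=1$, so that $q=p$ by
Lemma~\ref{lemperf}. Moreover $N(b_i)=t_i\,q(b_i)$ for all~$i$, which
means that $b_i$ lies in the span of those $v_j$ for which $t_j=t_i$.
If the $t_i$ were not all equal, the basis $(b_i)$ would split into two
non-empty parts orthogonal for~$p$, whereas $\E_n$ is irreducible.
Hence $N=t_1p$, and $\Lb$ is similar to~$\E_n$.

Conversely, $\E_n$ has a basis of minimal vectors, so that
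$H(\E_n)=\g(\E_n)^n=\g_n^n$. \qed

\section{Concluding remarks}

Theorem~\ref{thmain} concerns the best basis of a lattice. Up to
dimension~$5$ the bound $\g_n^n$ holds for every Minkowski-reduced
basis (\cite{Mah}, \cite{vdW2}). The basis we construct need not be
reduced, and we do not prove this stronger statement in dimensions $7$
and~$8$.

The argument rests on the fact that $\g(\E_n)^n$ exceeds the
corresponding invariant of every other perfect lattice by a factor
larger than the factor $\frac n4$ of Theorem~\ref{thMar}.
Lemmas~\ref{lemwr} and~\ref{lemperf} hold in all dimensions, but
without such a gap one would need an analogue of
Proposition~\ref{propbasis} for each sufficiently dense perfect
lattice. We do not know whether $H_n=\g_n^n$ for any $n\ge9$.

\end{document}
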